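# A short proof of the uniqueness theorem for topologically aperiodic product systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwaśniewski and Szymański proved a uniqueness theorem for Cuntz–Pimsner algebras of topologically aperiodic regular product systems over semigroups of Ore type. We give a short proof of the full theorem from standard facts about C\*-algebras. A 2×2 matrix argument shows that *every* extension of a suitable pure state of the coefficient algebra annihilates the relevant off-diagonal terms. This replaces the tower of irreducible extensions and the calculus of dual maps in the original proof. It also yields the theorem under a strictly weaker hypothesis.

## 1. The theorem and its background

### Definitions

Let $P$ be a semigroup of Ore type: a left cancellative semigroup with identity $e$ in which $pP\cap qP\neq\emptyset$ for all $p,q$. Write $p\le s$ if $s=pv$ for some $v$, and then put $p^{-1}s=v$. Write $p\sim q$ if $pr=qr$ for some $r$. Equivalently, $p$ and $q$ have the same image in the group of fractions $G$ of $P$.

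Let $X=\bigsqcup_{p\in P}X_p$ be a product system of C\*-correspondences over a C\*-algebra $A=X_e\ne0$, in the sense of [F]. We assume that $X$ is *regular*: each left action $\phi_p$ is injective and takes values in $\mathcal K(X_p)$. We do not assume that $A$ is unital or separable, that the modules are full, or that the left actions are nondegenerate.

A *Cuntz–Pimsner representation* of $X$ is a multiplicative, fibrewise linear map $\psi$ into a C\*-algebra, restricting to a \*-homomorphism on $A$, such that
$$\psi(x)^*\psi(y)=\psi(\langle x,y\rangle),\qquad \psi^{(p)}(\phi_p(a))=\psi(a)\qquad(x,y\in X_p,\ a\in A).$$
Here $\psi^{(p)}$ is the homomorphism on $\mathcal K(X_p)$ with $\psi^{(p)}(\Theta_{x,y})=\psi(x)\psi(y)^*$. We call $\psi$ *injective* if it is injective on $A$. It is then isometric on every fibre. We call $\psi$ *topologically graded* if there is a conditional expectation $E_\psi$ from $C^*(\psi(X))$ onto the core
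$$\mathcal F_\psi=\overline{\operatorname{span}}\{\psi(x)\psi(y)^*: x\in X_p,\ y\in X_q,\ p\sim q\}$$
which vanishes on $\psi(X_p)\psi(X_q)^*$ whenever $p\nsim q$.

Let $j:X\to\mathcal O_X$ be the universal Cuntz–Pimsner representation, and let $\Pi_\psi:\mathcal O_X\to C^*(\psi(X))$ be the epimorphism with $\Pi_\psi\circ j=\psi$. For $g\in G$, let $\mathcal O_g$ be the closed span of the sets $j(X_p)j(X_q)^*$ with $pq^{-1}=g$ in $G$. These spaces form a Fell bundle (see (4) below). Its reduced cross-sectional algebra is $\mathcal O_X^r$, and $\lambda:\mathcal O_X\to\mathcal O_X^r$ is the epimorphism that is the identity on each $\mathcal O_g$.

For a representation $\rho$ of $A$, let $X_u\otimes\rho$ be the representation of $A$ on $X_u\otimes_\rho H_\rho$ given by the left action. For $u,v\in P$, put
$$\operatorname{Per}(u,v)=\{[\pi]\in\widehat A:\ \pi\text{ embeds in both }X_u\otimes\rho\text{ and }X_v\otimes\rho\text{ for some irreducible }\rho\}.$$
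In [KS], the dual map $\widehat X_u$ sends $[\rho]$ to the set of classes of irreducible subrepresentations of $X_u\otimes\rho$. So $[\pi]\in\operatorname{Per}(u,v)$ says exactly that $[\pi]\in\widehat X_u(\widehat X_v^{-1}([\pi]))$.

**Definition** [KS, Definition 5.3]. The system $X$ is *topologically aperiodic* if the following holds. Let $U\subseteq\widehat A$ be nonempty and open, let $q\in P$, and let $F\subseteq P$ be finite with $p\nsim q$ for all $p\in F$. Then there are $[\pi]\in U$, an enumeration $p_1,\dots,p_n$ of $F$, and a chain $q\le s_1\le\dots\le s_n$ with $p_i\le s_i$, such that
$$[\pi]\notin\operatorname{Per}(q^{-1}s_i,\ p_i^{-1}s_i)\qquad(i=1,\dots,n).$$

**Theorem A** (Kwaśniewski–Szymański [KS, Theorem 5.6]). *Let $X$ be a topologically aperiodic regular product system over $P$. Then every injective Cuntz–Pimsner representation $\psi$ of $X$ is topologically graded, and $\ker\Pi_\psi\subseteq\ker\lambda$. In particular, if $\lambda$ is injective, then $\Pi_\psi:\mathcal O_X\to C^*(\psi(X))$ is an isomorphism.*

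### Previous work

To my knowledge, the proof in [KS] is the only earlier proof of Theorem A in this generality. Albandik and Meyer [AM] independently found the Fell bundle description of $\mathcal O_X$, and gave a groupoid model for systems of topological correspondences. Carlsen, Kwaśniewski and Ortega [CKO] proved sharper uniqueness theorems for $P=\mathbb N$.

Kwaśniewski and Meyer [KM] treat topologically free Fell bundles, using excision of states. Their hypothesis concerns the spectrum of the unit fibre. Here the unit fibre is the core, which is usually much larger than $A$, so their hypothesis is not that of Theorem A.

The proof in [KS] has four ingredients:

1. a right tensor C\*-precategory and its representations (Lemmas 3.2, 3.6 and 3.7);
2. a calculus relating dual maps, tensor products and induction (Proposition 4.6 and Lemmas 4.9–4.11);
3. a tower of irreducible extensions along $\mathcal K(X_q)\to\mathcal K(X_{s_1})\to\dots\to\mathcal K(X_{s_n})$, with a comparison of irreducible subspaces at each level;
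4. for the isomorphism, an inductive limit description of $\mathcal O_X$ (Theorem 3.8 and Proposition 5.1).

### What is new

Section 2 proves Theorem A without using any result of [KS]. Ingredient 1 reduces to two one-line inclusions. Ingredients 2 and 3 are replaced by one lemma about states. Ingredient 4 is not needed.

The proof never uses the enumeration or the chain. Define
$$\Omega(p,q)=\{[\pi]\in\widehat A:\ [\pi]\notin\operatorname{Per}(u,v)\text{ for some }u,v\in P\text{ with }qu=pv\}.$$
We use only this immediate consequence of topological aperiodicity:
$$\bigcap_{p\in F}\Omega(p,q)\text{ is dense in }\widehat A\text{ whenever }F\text{ is finite and }p\nsim q\text{ for all }p\in F.\tag{$*$}$$
One more paragraph, in Section 3, removes the finite set as well.

**Theorem B.** *The conclusions of Theorem A hold for every regular product system over $P$ such that $\Omega(p,q)$ is dense in $\widehat A$ for each pair $p\nsim q$. This hypothesis is strictly weaker than topological aperiodicity, already for $P=\mathbb N^2$.*

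Several ideas come from earlier work. Obtaining the expectation from a norm inequality and disjointness of representations follows [AS] and [KS]. Inclusions (2) and (3) below are familiar; compare [F, Proposition 5.10] and [KS, Lemma 3.7]. Our lemma is an analogue of the unique extension results for pure states in [AW, Theorem 2] and [KM], and [NR] derives uniqueness theorems from such results. In our setting the extensions need not be unique.

### Standard facts used

We use the Krein–Milman theorem, the basic theory of states and the GNS construction [D, Chapter 2], and the following four facts.

- **(S1)** For $a\in A$, the function $[\pi]\mapsto\|\pi(a)\|$ on $\widehat A$ is lower semicontinuous, with supremum $\|a\|$ [D, 3.3.2 and 3.3.6].
- **(S2)** (Rieffel.) Let $Y$ be a right Hilbert $A$-module. Every irreducible representation of $\mathcal K(Y)$ is equivalent to $T\mapsto T\otimes1$ on $Y\otimes_\rho H_\rho$ for some irreducible representation $\rho$ of $A$. This is [RW, Theorem 3.29 and Corollary 3.32] for the ideal $\overline{\operatorname{span}}\langle Y,Y\rangle$, with $\rho$ extended from that ideal to $A$.
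- **(S3)** (Tomiyama.) A contractive linear projection of a C\*-algebra onto a C\*-subalgebra is a conditional expectation [BO, Theorem 1.5.10].
- **(S4)** The reduced cross-sectional algebra of a Fell bundle over a discrete group has a faithful conditional expectation onto the unit fibre which vanishes on the other fibres [E, Section 2].

## 2. Proof of Theorem A

Fix an injective Cuntz–Pimsner representation $\psi$ and put $B=C^*(\psi(X))$. Identify $A$ and each $X_p$ with their images in $B$. The module actions are then multiplication in $B$, and $\langle x,y\rangle=x^*y$. A product of subspaces always means the closed linear span of the products.

### 2.1. Two inclusions

We have
$$X_pX_q\subseteq X_{pq},\qquad X_pA=X_p,\qquad X_p^*X_p\subseteq A\subseteq X_pX_p^*,\tag{1}$$
where the last inclusion comes from Cuntz–Pimsner covariance. Hence, for every $r\in P$,
$$X_pX_q^*=X_pAX_q^*\subseteq X_pX_rX_r^*X_q^*\subseteq X_{pr}X_{qr}^*.\tag{2}$$
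Likewise, if $qu=pv=s$, then
$$X_q^*X_p=AX_q^*X_pA\subseteq X_uX_u^*X_q^*X_pX_vX_v^*\subseteq X_uX_s^*X_sX_v^*\subseteq X_uX_v^*.\tag{3}$$

Let $Y$ be a fibre $X_q$, or a direct sum $X_u\oplus X_v$ written as columns over $B$. Left multiplication identifies the C\*-algebra $YY^*$ with $\mathcal K(Y)$. Indeed, it is a \*-homomorphism sending $xy^*$ to $\Theta_{x,y}$. It is injective because $d\in YY^*$ and $dY=0$ imply $dd^*=0$.

### 2.2. The vanishing lemma

**Lemma.** *Let $f$ be a pure state of $A$ whose GNS representation satisfies $[\pi_f]\in\Omega(p,q)$. Then every state $\varphi$ of $B$ extending $f$ vanishes on $X_q^*X_p$.*

*Proof.* Choose $u,v$ with $qu=pv$ and $[\pi_f]\notin\operatorname{Per}(u,v)$. By (3), it suffices to show that $\varphi$ vanishes on $X_uX_v^*$. Consider
$$D=\mathcal K(X_u\oplus X_v)=\begin{pmatrix}X_uX_u^*&X_uX_v^*\\ X_vX_u^*&X_vX_v^*\end{pmatrix}\subseteq M_2(B).$$
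By (1), $D$ contains $A$ as the matrices $\operatorname{diag}(a,a)$. Let $\Sigma$ be the weak\* compact convex set of positive functionals on $D$ that have norm at most one and extend $f$. Since $f$ is pure, $\Sigma$ is a face of the state space of $D$.

Let $\omega$ be an extreme point of $\Sigma$. Then $\omega$ is a pure state of $D$. By (S2), it is the vector state of a unit vector
$$\xi\oplus\eta\in(X_u\otimes_\rho H_\rho)\oplus(X_v\otimes_\rho H_\rho)$$
for some irreducible representation $\rho$ of $A$. Restricting to $A$ gives
$$f(a)=\langle\xi,a\xi\rangle+\langle\eta,a\eta\rangle\qquad(a\in A).$$
Since $f$ is pure, both summands are multiples of $f$. Their norms add up to $1$ and are at most $\|\xi\|^2$ and $\|\eta\|^2$. So the summands equal $\|\xi\|^2f$ and $\|\eta\|^2f$.

If $\xi$ and $\eta$ were both nonzero, then by uniqueness of the GNS representation $\pi_f$ would embed in both $X_u\otimes\rho$ and $X_v\otimes\rho$. This contradicts $[\pi_f]\notin\operatorname{Per}(u,v)$. So $\xi=0$ or $\eta=0$, and $\omega$ vanishes on the off-diagonal corners of $D$.

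By the Krein–Milman theorem, every element of $\Sigma$ vanishes on these corners. The state $(d_{ik})\mapsto\frac12\sum_{i,k}\varphi(d_{ik})$ of $M_2(B)$ restricts to an element of $\Sigma$. Therefore $\varphi(X_uX_v^*)=0$. ∎

### 2.3. The conditional expectation

Let $\mathcal F_0=\bigcup_qX_qX_q^*$, and let $\mathcal N$ be the algebraic sum of the spaces $X_pX_q^*$ with $p\nsim q$. By (2), $\mathcal F_0$ is a directed union of C\*-algebras, and it contains $X_pX_q^*$ whenever $p\sim q$. So its closure is $\mathcal F_\psi$. By (3),
$$(X_{p'}X_q^*)(X_pX_{q'}^*)\subseteq X_{p'u}X_{q'v}^*\qquad\text{whenever }qu=pv.\tag{4}$$
Thus $\mathcal F_0+\mathcal N$ is a \*-algebra. It contains every $X_p=X_pX_e^*$, so it is dense in $B$. We claim that
$$\|b\|\le\|b+c\|\qquad(b\in\mathcal F_0,\ c\in\mathcal N).\tag{5}$$

Use (2) to replace the right-hand indices of all terms by a common right multiple $q$. Since $p'\nsim q'$ implies $p'r\nsim q'r$, we obtain
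$$b\in X_qX_q^*,\qquad c=\sum_{p\in F}c_p,\qquad c_p\in X_pX_q^*,$$
where $F$ is finite and $p\nsim q$ for all $p\in F$. Take $y\in X_q$ with $\|y\|\le1$, and put $x=by\in X_q$. Then $x^*x\in A$ and
$$x^*(b+c)y=x^*x+\sum_{p\in F}z_p,\qquad z_p=x^*c_py\in X_q^*X_pX_q^*X_q\subseteq X_q^*X_p.\tag{6}$$

Let $\varepsilon>0$. By (S1) and $(*)$, there is $[\pi]\in\bigcap_{p\in F}\Omega(p,q)$ with $\|\pi(x^*x)\|>\|x\|^2-\varepsilon$. Choose a vector state $f$ of $\pi$ with $f(x^*x)>\|x\|^2-\varepsilon$. Then $f$ is pure and $[\pi_f]=[\pi]$. Let $\varphi$ be any state of $B$ extending $f$. The Lemma gives $\varphi(z_p)=0$ for all $p\in F$, so
$$\|x\|^2-\varepsilon<f(x^*x)=\varphi\big(x^*(b+c)y\big)\le\|x\|\,\|b+c\|.\tag{7}$$

Letting $\varepsilon\to0$ gives $\|by\|=\|x\|\le\|b+c\|$. Since $X_qX_q^*=\mathcal K(X_q)$, taking the supremum over $y$ proves (5).

By (5), the map $b+c\mapsto b$ is well defined and extends to a contractive projection $E_\psi$ of $B$ onto $\mathcal F_\psi$ that vanishes on $\mathcal N$. By (S3), it is a conditional expectation. So $\psi$ is topologically graded.

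### 2.4. The isomorphism

Since $\Pi_\psi\circ j=\psi$, the representation $j$ is injective too, and the preceding arguments apply to it. Let $E_r$ be the faithful expectation on $\mathcal O_X^r$ from (S4). Checking on the spanning elements $j(x)j(y)^*$ gives
$$\Pi_\psi E_j=E_\psi\Pi_\psi,\qquad \lambda E_j=E_r\lambda.$$
Under the identifications of §2.1, $\Pi_\psi$ restricts to the identity of $\mathcal K(X_q)$ for each $q$. Hence it is isometric on $\mathcal F_j$, the closure of the union of these algebras.

Suppose $\Pi_\psi(z)=0$. Then $\Pi_\psi(E_j(z^*z))=0$, so $E_j(z^*z)=0$. It follows that $E_r(\lambda(z)^*\lambda(z))=0$, and so $\lambda(z)=0$. Thus $\ker\Pi_\psi\subseteq\ker\lambda$, and Theorem A is proved. ∎

## 3. Proof of Theorem B

### One pair at a time suffices

Condition $(*)$ was used only to choose the state $f$ in (7). Keep the notation of (6) and fix $\varepsilon>0$. Let $\mathcal P$ be the set of pure states of $A$ with the weak\* topology. We need one more standard fact: the map $\mathcal P\to\widehat A$, $f\mapsto[\pi_f]$, is open [D, 3.4.11].

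For $p\in F$, the set
$$C_p=\{\varphi|_A:\ \varphi\in B^*,\ \varphi\ge0,\ \|\varphi\|\le1,\ |\varphi(z_p)|\ge\varepsilon\}$$
is weak\* compact, so $\mathcal P\setminus C_p$ is open in $\mathcal P$. By the Lemma, it contains the preimage of the dense set $\Omega(p,q)$ under the open map above. Hence it is dense. A finite intersection of dense open sets is dense, so there is $f\in\mathcal P\setminus\bigcup_{p\in F}C_p$ with $f(x^*x)>\|x\|^2-\varepsilon$. Any state $\varphi$ of $B$ extending $f$ satisfies $|\varphi(z_p)|<\varepsilon$ for all $p\in F$. Applying $\varphi$ to (6) gives
$$\|x\|^2-\varepsilon<\|x\|\,\|b+c\|+|F|\varepsilon.$$
This replaces (7), and the rest of the proof is unchanged.

### The hypothesis is strictly weaker

By $(*)$, topological aperiodicity implies the hypothesis of Theorem B. To see that the converse fails, let $P=\mathbb N^2$, written additively, and put
$$S=\{(1,0),(2,0),(2,1)\},\qquad T=\{(0,1),(0,2),(1,2)\}.$$
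Define a 2-graph with vertex set $\mathbb Z^2$ as follows. A path of degree $(m,n)$ is a triple $(w,\alpha,\beta)\in\mathbb Z^2\times S^m\times T^n$, with source $w$ and range $w+\sum_i\alpha_i+\sum_k\beta_k$. Paths compose by concatenating their $S$-words and their $T$-words separately.

Let $X$ be the associated product system over $A=c_0(\mathbb Z^2)$. Thus $X_u$ is the graph correspondence of the paths of degree $u$, with left action through the range map and right action through the source map. Each vertex receives exactly $3^{m+n}$ paths of degree $(m,n)$, so $X$ is regular.

Let $R_{(m,n)}$ be the set of sums of $m$ elements of $S$ and $n$ elements of $T$, with repetitions allowed. Then $R_{u+r}=R_u+R_r$. The irreducible subrepresentations of $X_u\otimes\mathrm{ev}_w$ are the evaluations at the points of $w+R_u$. Therefore
$$\operatorname{Per}(u,v)=\begin{cases}\widehat A&\text{if }R_u\cap R_v\neq\emptyset,\\ \emptyset&\text{otherwise.}\end{cases}$$

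*The hypothesis of Theorem B holds.* Given $p\ne q$, take $u=(p\vee q)-q$ and $v=(p\vee q)-p$. There are two cases.

- Exactly one of $u,v$ is zero. Then one of $R_u,R_v$ is $\{0\}$ and the other does not contain $0$.
- $\{u,v\}=\{(m,0),(0,n)\}$ with $m,n>0$. Then $R_u$ and $R_v$ lie strictly on opposite sides of the diagonal.

In both cases $R_u\cap R_v=\emptyset$, so $\Omega(p,q)=\widehat A$.

*Topological aperiodicity fails.* Take $q=0$ and $F=\{(1,0),(0,1)\}$. For either enumeration $p_1,p_2$ and any admissible chain, we have $s_2=(1,1)+r$ with $r\in\mathbb N^2$. Hence $s_2-p_2=p_1+r$. The set $R_{(1,1)}=S+T$ meets both $S$ and $T$, because
$$(2,0)+(0,1)=(2,1)\in S,\qquad (1,0)+(0,2)=(1,2)\in T.$$
So $R_{(1,1)}$ meets $R_{p_1}$, and therefore $R_{s_2}$ meets $R_{s_2-p_2}$. Thus $\operatorname{Per}(s_2-q,\,s_2-p_2)=\widehat A$, and no $[\pi]$ satisfies the definition. This proves Theorem B. ∎
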